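# Interface states that do not propagate: exact flat bands for partially periodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** States bound to a straight periodic interface are expected to propagate along it. In the plane this is a theorem when the interface is a superexponentially decaying perturbation of a crystal. We show that the expectation is false in general, and that no exponential rate of decay suffices. For every rate we construct a smooth line defect, a dislocation and a half-crystal, each with an isolated eigenvalue of infinite multiplicity in a spectral gap. We also give a real-analytic counterexample in closed form, and a counterexample in which two perfect crystals are joined by a weakly anisotropic layer of finite width.

## 1. Introduction

Let $H=-\Delta+V$ on $L^2(\mathbb R^2)$, with $V$ real, bounded and $1$-periodic in $y$. Then $H$ is the direct integral of operators $H(k)$ on $\mathbb R\times(0,1)$ with boundary condition $u(x,y+1)=e^{ik}u(x,y)$. The eigenfunctions of $H(k)$ are the surface or interface states of Davies and Simon [DS]. Hempel, Kohlmann, Stautz and Voigt [HKSV] proved that dislocations create such states in spectral gaps, under purely spectral hypotheses.

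The next question is whether these states conduct. They fail to do so if there is a *flat band*: a number $E$ that is an eigenvalue of $H(k)$ for a set of $k$ of positive measure. This happens exactly when $E$ is an eigenvalue of $H$ [RS, Thm. XIII.85], and its multiplicity is then infinite.

### Previous results

The known results for such operators all exclude flat bands.

* For fully periodic $V$ the spectrum is absolutely continuous (Thomas [T]).
* With no background crystal, the spectrum is absolutely continuous if $V$ decays superexponentially in $x$ (Filonov and Klopp [FK]). There are no eigenvalues if $V=O(|x|^{-1-\epsilon})$ (Filonov [F2]). For waveguides of compact cross-section and codimension at least two, the surface states move ballistically [BDKMY].
* For a waveguide inside a crystal, the problem of excluding bound states was posed by Kuchment and Ong [KO]. Hoang and Radosz [HR] solved it for planar line defects of finite width. They describe a bound state as "highly unlikely, according to physical intuition".
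* The strongest result with a periodic background is due to Filonov [F1]. If $V_0$ is $\mathbb Z^2$-periodic, and $W$ is periodic in $y$ and decays superexponentially in $x$, then $-\Delta+V_0+W$ has absolutely continuous spectrum.

Flat edge bands do occur in tight-binding models such as zigzag graphene (see [FFW]). Their continuum counterparts were shown to be asymptotically flat in the strong-binding limit [FW]. To my knowledge, no bounded potential periodic in one direction was known to produce an eigenvalue of $-\Delta+V$.

### New results

**Theorem 1.** *For every $\gamma>0$ there are a real $\mathbb Z^2$-periodic $V_0\in C^\infty(\mathbb R^2)$ and a number $E$ in a bounded spectral gap of $-\Delta+V_0$ with the following property. Let $U=V_0$ for $x\ge0$, and for $x<0$ let $U$ be any one of*

$$\text{(a) } V_0(x,y),\qquad \text{(b) } V_0(x-\tfrac3{16},y),\qquad \text{(c) } 0 .$$

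*Then $U$ is smooth, and there is a real $W\in C^\infty(\mathbb R^2)$ with*

$$W(x,y+1)=W(x,y),\qquad |W(x,y)|\le Ce^{-\gamma|x|},$$

*such that $E$ is an isolated eigenvalue of infinite multiplicity of $-\Delta+U+W$.*

Case (a) shows that superexponential decay in Filonov's theorem cannot be replaced by decay at any fixed exponential rate. Case (b) is a dislocation operator in the sense of [HKSV], and case (c) is a crystal surface.

In all three cases every state with energy near $E$ is stationary. The Combes–Thomas estimate, applied to the Riesz projection at $E$, gives eigenfunctions that decay exponentially in both variables.

For a meromorphic function $f$ of $z=x+iy$, put

$$V_f=-\frac{8|f'|^2}{(1+|f|^2)^2}.$$

Since $V_f=V_{1/f}$, this function is real-analytic on the whole plane.

**Theorem 2.** *Let*

$$f(z)=\sum_{n=0}^\infty\frac{(-1)^n}{\sinh\pi(z-n)} .$$

*Then $V_f$ is bounded and $1$-periodic in $y$. It converges exponentially to $0$ as $x\to-\infty$, and to a $\mathbb Z^2$-periodic potential as $x\to+\infty$. The operator $-\Delta+V_f$ has an infinite-dimensional kernel in $L^2(\mathbb R^2)$.*

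In the plane, smooth periodic operators $-\operatorname{div}A\nabla+V$ have absolutely continuous spectrum even when $A$ is a matrix (see [SS]). In this class, flat interface bands need no tails at all.

**Theorem 3.** *There are a smooth real symmetric matrix field $A$, as uniformly close to the identity as we wish, and a smooth real $V$, both $1$-periodic in $y$, such that:*

1. *for some $X$ and doubly periodic $V_\pm$, we have $A=I$ and $V=V_\pm$ on $\{\pm x\ge X\}$;*
2. *$-\operatorname{div}A\nabla+V$ has an infinite-dimensional kernel in $L^2(\mathbb R^2)$.*

Separation of variables gives eigenvalues for bounded potentials on $\mathbb R^d$ that are periodic in $m$ directions, whenever $1\le m\le d/2$. I do not settle the case of planar interfaces in $\mathbb R^3$, nor whether Theorem 3 can hold with $A\equiv I$.

Sections 2 and 3 are independent, and each has its own notation.

## 2. Proof of Theorem 1

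We start from the familiar zigzag edge of a dimerized honeycomb lattice. In the tight-binding model it carries a zero mode with amplitude $s^n$ in column $n$, where $s$ is a function of the quasimomentum. In the continuum this band is only nearly flat. Changing the wells in column $n$ by $v_n$ changes the eigenvalue equation by about $v_ns^{2n}$, and we use these parameters to cancel the whole dispersion.

To obtain $v_n=O(R^{-2n})$ we must continue the problem analytically up to $|s|\approx R$. The obstacle lies at $s=\pm1$, where the Floquet multipliers $s$ and $1/s$ collide and a general perturbation creates branch points. We remove it by tuning one real parameter of the crystal.

### 2.1. Wells on a honeycomb

Fix $R\ge4$ with $4\log R\ge\gamma$, and put $\rho=20R$. We work at energy $-1$ with a large length $\ell$, and rescale at the end. Put $\varepsilon=1/\ell$. Until that rescaling, all constants are independent of $\ell$, which is taken sufficiently large.

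Let $\mathcal G(r)\sim c\,r^{-1/2}e^{-r}$ be the Green function of $-\Delta+1$. Let $\mathbb D$ be the unit disc, and fix a nonzero radial $w\in C_c^\infty(\mathbb D)$ with $w\ge0$. For $a\in\mathbb R^2$, let $K_a$ be the operator on $L^2(\mathbb D)$ with kernel

$$w(p)\,\mathcal G(|a+p-p'|)\,w(p').$$

By the Perron–Frobenius theorem, the top eigenvalue of the compact operator $K_0\ge0$ is simple, with a normalized radial eigenfunction $\varphi\ge0$. Scale $w$ so that this eigenvalue is $1$. Let $\Pi$ be the projection onto $\varphi$, and $\Pi^\perp=1-\Pi$. For $|a|\ge3$,

$$\langle\varphi,K_a\varphi\rangle=c_0\mathcal G(|a|),\qquad \|K_a\|\le C\mathcal G(|a|),\tag{1}$$

with $c_0>0$. The equality is the mean value property of $-\Delta+1$, applied in each variable.

The crystal has sites

$$A_{n,m}=(8\ell n+d,\,4\ell m),\qquad B_{n,m}=(8\ell n-d,\,4\ell m),\qquad n\equiv m \pmod 2,$$

where $2d=5\ell-1$. It is $16\ell\,\mathbb Z^2$-periodic. We call $n$ the *column*. The *neighbours* of $A_{n,m}$ are $B_{n,m}$, at distance $5\ell-1$, and $B_{n+1,m\pm1}$, at distance

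$$\ell'=\sqrt{(3\ell+1)^2+16\ell^2}=5\ell+\tfrac35+o(1).$$

Put $h=c_0\mathcal G(5\ell-1)$ and $t=\mathcal G(\ell')/\mathcal G(5\ell-1)$. Then $t\to e^{-8/5}$, so $\frac15\le t\le\frac14$.

We obtain three *defect configurations* by deleting all sites $B_{0,m}$ and then

* (a) keeping the columns $n<0$,
* (b) translating them by $(3\ell,0)$, or
* (c) deleting them.

In the crystal and in each defect configuration, distinct sites that are not neighbours are at least $6\ell$ apart.

For any of these site sets $\mathcal S$, and real numbers $|\alpha_a|\le1$, put

$$H=-\Delta-\sum_{a\in\mathcal S}(1+h\alpha_a)^{-1}w(\cdot-a)^2 .$$

Let $\Theta=h^{-1/2}\Pi+(1-K_0)^{-1/2}\Pi^\perp$ and $\Pi_h=h\Theta^2=\Pi+O(h)$. Define a bounded self-adjoint operator $M$ on $\ell^2(\mathcal S;L^2(\mathbb D))$ by

$$M_{aa}=\Pi^\perp+\alpha_a\Pi_h,\qquad M_{ab}=-\Theta K_{a-b}\Theta\quad(a\ne b).$$

**Lemma 1 (Birman–Schwinger).** *We have $\dim\ker(H+1)=\dim\ker M$. Zero is an accumulation point of the spectrum of $H+1$ if and only if it is one for $M$. Also, $H+1\ge0$ if and only if $M\ge0$.*

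*Proof.* Let $\Lambda=(-\Delta+1)^{1/2}$ and $(Zu)_a=(1+h\alpha_a)^{-1/2}\,w\cdot(\Lambda^{-1}u)(a+\cdot)$. Then

$$H+1=\Lambda(1-Z^*Z)\Lambda:H^1\to H^{-1},\qquad M=\Xi(1-ZZ^*)\Xi,$$

where $\Xi=\bigoplus_a(1+h\alpha_a)^{1/2}\Theta$ is positive and invertible. The operators $Z^*Z$ and $ZZ^*$ are unitarily equivalent off their kernels. So the dimension of the kernel, nonnegativity and closedness of the range all pass between $H+1$ and $M$. By the spectral theorem, the range is closed exactly when $0$ is not an accumulation point of the spectrum. ∎

By (1), for $a\ne b$,

$$M_{ab}=-\frac{\mathcal G(|a-b|)}{\mathcal G(5\ell-1)}\big(\Pi+O(h^{1/2})\big).\tag{2}$$

For non-neighbours with indices $(n,m)$ and $(n',m')$, this gives

$$\|M_{ab}\|\le Ce^{-|a-b|/6}\le Ce^{-c\ell(1+|n-n'|+|m-m'|)}.\tag{3}$$

### 2.2. An exact factorization for the crystal

Group $A_{n,m}$ and $B_{n,m}$ into a cell with Hilbert space $\mathfrak h=L^2(\mathbb D)\oplus L^2(\mathbb D)$. Let $e_A=(\varphi,0)$ and $e_B=(0,\varphi)$. Let $P$ and $P_B$ be the projections onto these vectors, and $P'=1-P$. Let $\mathcal R$ be the action of $y\mapsto-y$ on $\mathfrak h$.

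Let $\mathcal B$ be the real Banach algebra of series

$$X=\sum_{n\equiv m\ (2)}X_{n,m}z^n\omega^m,\qquad \|X\|=\sum\|X_{n,m}\|\rho^{|n|+|m|}<\infty,$$

whose coefficients are real operators on $\mathfrak h$ with $X_{n,-m}=\mathcal RX_{n,m}\mathcal R$. Such a series acts on the crystal by convolution. Its adjoint is

$$X^\sharp(z,\omega)=X(1/z,1/\omega)^T,$$

where $T$ denotes the transpose. Let $\mathcal B_+$ be the subalgebra of series without negative powers of $z$. Put

$$s=-t(\omega+\omega^{-1}),\qquad q=1-sz,\qquad X_0=qP+P' .$$

Define $J=J^*=J^{-1}$ by $Je_A=-e_B$, $Je_B=-e_A$, and $J=1$ on $\{e_A,e_B\}^\perp$.

Let $M_\alpha$ be the operator $M$ of the crystal with all $\alpha_a$ equal to $\alpha$. By (2) and (3),

$$M_\alpha=X_0^\sharp JX_0+\alpha(P+P_B)+Q_0+\alpha Q_1,\tag{4}$$

where $Q_j=Q_j^\sharp\in\mathcal B$ is independent of $\alpha$ and $\|Q_j\|=O(\varepsilon)$.

**Lemma 2.** *There is a linear map $\mathcal L:Q\mapsto(Y,\alpha)\in\mathcal B_+\times\mathbb R$, defined for $Q=Q^\sharp\in\mathcal B$ and bounded uniformly in $\ell$, such that*

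$$X_0^\sharp JY+Y^\sharp JX_0=Q+\alpha(P+P_B).$$

*Proof.* Put $Z=JY$ and use blocks with respect to $P$ and $P'$. The equations are

$$q^\sharp Z_{11}+qZ_{11}^\sharp=Q_{11}+\alpha,\qquad q^\sharp Z_{12}+Z_{21}^\sharp=Q_{12},\qquad Z_{22}+Z_{22}^\sharp=Q_{22}+\alpha P_B .$$

For a series $p=\sum p_n(\omega)z^n$, define

$$r_n(p)=\sum_{j\ge0}s^jp_{n+j}\qquad(n\ge0).$$

Then $r_n-sr_{n+1}=p_n$. The weighted norm of $s$ is $2t\rho\le\rho/2$, so $\|\sum_{n\ge0}r_nz^n\|\le2\|p\|$.

*Second equation.* Take $Z_{12}=\sum_{n\ge0}r_n(Q_{12})z^n$. Then $Q_{12}-q^\sharp Z_{12}$ contains only negative powers of $z$. Let $Z_{21}$ be its adjoint.

*First equation.* Write $Q_{11}=\sum p_nz^n$ and $Z_{11}=\sum_{n\ge0}\eta_nz^n$. The scalar coefficients are invariant under $\omega\mapsto1/\omega$, so self-adjointness gives $p_{-n}=p_n$. The equation reads

$$\eta_n-s\eta_{n+1}=p_n\ \ (n\ge2),\qquad \eta_1-s\eta_2-s\eta_0=p_1,\qquad 2\eta_0-2s\eta_1=p_0+\alpha .$$

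Take $\eta_n=r_n$ for $n\ge2$, and $\eta_1=r_1+s\eta_0$. It remains to solve

$$2(1-s^2)\eta_0=p_0+2sr_1+\alpha.\tag{5}$$

The function $1-s^2$ has four simple zeros $\pm\omega_0^{\pm1}$, with $3<\omega_0<5$. The function $p_0+2sr_1$ has real coefficients and is invariant under $\omega\mapsto-\omega$ and $\omega\mapsto1/\omega$. It therefore takes the same real value at all four zeros. Let $-\alpha$ be that value.

If $\lambda$ is one of these zeros, a geometric sum shows that $(\omega^m-\lambda^m)/(\omega-\lambda)$ has weighted norm at most $C\rho^{|m|}$ for every $m\in\mathbb Z$. So division by $\omega-\lambda$ is bounded on series vanishing at $\lambda$. Four such divisions solve (5) with $\|\eta_0\|\le C\|Q\|$, and $\eta_0$ inherits the required symmetries.

*Third equation.* Let $Z_{22}$ be the part of the right side with positive powers of $z$, plus half of the part of degree zero. ∎

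**Proposition 3.** *There are $\alpha\in\mathbb R$ and $X\in\mathcal B_+$ with $|\alpha|+\|X-X_0\|=O(\varepsilon)$ and*

$$M_\alpha=X^\sharp JX .$$

*Proof.* Put $X=X_0+Y$. By (4) it suffices to solve

$$(Y,\alpha)=\mathcal L(Q_0+\alpha Q_1-Y^\sharp JY).$$

The right side is a contraction of a ball of radius $C\varepsilon$ into itself. ∎

Fix this $\alpha$. As an operator on $\ell^2$, $X$ satisfies $\|X-1\|\le\frac12+O(\varepsilon)$. Hence $M_\alpha$ is invertible and, like $J$, is not nonnegative. By Lemma 1, $-1$ lies in a bounded spectral gap of the crystal.

### 2.3. Continuation of the half-space Green function

Take the Fourier transform $\hat u_n(\omega)=\sum_mu_{n,m}\omega^m$. An operator commuting with $m\mapsto m+2$ becomes a direct integral, over half of the circle $|\omega|=1$, of matrices indexed by columns.

Let $T_+$ and $T_-$ be the compressions of $M_\alpha(\omega)$ to the columns $n\ge1$ and $n\le-1$. Near $z=0$, write

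$$X(z,\omega)^{-1}=\sum_{n\ge0}a_n(\omega)z^n .$$

Since $X(0,\omega)=1+O(\varepsilon)$, the $a_n$ are holomorphic on $\mathbb A=\{1/\rho<|\omega|<\rho\}$, and $a_0=1+O(\varepsilon)$. Also $a_n^\sharp=\mathcal Ra_n^T\mathcal R$.

For $|\omega|=1$, both $X$ and $X^{-1}$ preserve sequences supported in $n\ge1$. Thus $T_+=X_+^*JX_+$, where $X_+$ is the restriction of $X$. It follows that $\|T_+^{-1}\|\le C$ and

$$T_+^{-1}(n,n')=\sum_{j=1}^{\min(n,n')}a_{n-j}\,J\,a^\sharp_{n'-j}.\tag{6}$$

Each entry therefore extends holomorphically to $\mathbb A$.

For $R/2\le|s|\le2R$, let $\omega(s)\in\mathbb A$ be the solution of $s=-t(\omega+1/\omega)$ with $|\omega|>1$. It is an odd holomorphic function of $s$.

**Lemma 4.** *On this annulus there is an odd holomorphic function $\zeta(s)=s+O(\varepsilon)$, real for real $s$, such that at $\omega=\omega(s)$*

$$a_n=\zeta^n\big(P+O(\varepsilon)\big)+\delta_{n0}P'+O(\varepsilon).$$

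*Both error terms are holomorphic in $s$, and their bounds are uniform in $n$.*

*Proof.* For $|z|\le1$ the block $X_{22}=1+O(\varepsilon)$ is invertible. The scalar Schur complement is

$$D(z)=X_{11}-X_{12}X_{22}^{-1}X_{21}=1-sz+O(\varepsilon),$$

and

$$X^{-1}=D^{-1}\big(P+O(\varepsilon)\big)+X_{22}^{-1},$$

with an error term holomorphic in $z$ and $s$.

On $|z|=1$ we have $|1-sz|\ge1$. By Rouché's theorem, $D$ has exactly one zero in the disc. Call it $1/\zeta$. Then $\zeta=s+O(\varepsilon)$, and Cauchy's estimate gives $D'(1/\zeta)=-s+O(\varepsilon)$. The zero is simple, so it depends holomorphically on $s$. Its symmetries follow from uniqueness, since $X$ has real coefficients and $X(-z,-\omega)=X(z,\omega)$.

By the residue theorem,

$$a_n=\frac1{2\pi i}\oint_{|z|=1}X^{-1}\frac{dz}{z^{n+1}}-\operatorname*{Res}_{z=1/\zeta}\frac{X^{-1}}{z^{n+1}} .$$

The residue is $-\zeta^n(P+O(\varepsilon))$. On the unit circle, $X^{-1}=P/(1-sz)+P'+O(\varepsilon)$, and $1/(1-sz)$ expands in negative powers of $z$. So the integral is $\delta_{n0}P'+O(\varepsilon)$. ∎

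By Rouché's theorem, $\zeta$ has an inverse $s=S(\zeta)=\zeta+O(\varepsilon)$ on $\frac34R\le|\zeta|\le\frac32R$. The function $S$ is holomorphic, injective, odd, and real on the real axis.

For a scalar-, vector- or operator-valued function $Y(\omega)$, expand $Y(\omega(S(\zeta)))=\sum_jY_j\zeta^j$ on $|\zeta|=R$, and put

$$\|Y\|_*=\sum_{j\in\mathbb Z}\|Y_j\|R^j .$$

We write $O_*$ for bounds in this norm. The norm is submultiplicative, and $\|\zeta^n\|_*=R^n$. For functions holomorphic on the $\zeta$-annulus, Cauchy's estimates give $\|Y\|_*\le C\sup\|Y\|$. Lemma 4 and (6) therefore give

$$a_n=\zeta^nP+\delta_{n0}P'+O_*(\varepsilon R^n),\qquad \|T_\pm^{-1}(n,n')\|_*\le CR^{|n|+|n'|},\tag{7}$$

and the first formula also holds for $a_n^\sharp$. The bound for $T_-$ follows from the reflection $x\mapsto-x$. This reflection exchanges $A_{n,m}$ with $B_{-n,m}$ and carries $T_+$ to $T_-$.

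Let $\Gamma=S(\{|\zeta|=R\})$, a positively oriented Jordan curve. Let $\Omega\subset\mathbb A$ be the compact set on which $s(\omega)$ lies inside or on $\Gamma$. It contains the unit circle. Its boundary consists of $\omega(\Gamma)$ and the image of that curve under $\omega\mapsto1/\omega$.

If $Y$ is holomorphic on $\mathbb A$ and $\|Y(1/\omega)\|=\|Y(\omega)\|$, the maximum principle gives

$$\sup_\Omega\|Y\|\le\|Y\|_*.\tag{8}$$

By the symmetry $\mathcal R$, this applies to the entries of the matrices $G,N$ and the vectors $\psi,\psi^\sharp$ defined next.

### 2.4. Flattening the band

Take any of the three defect configurations. Let $v=(v_n)_{n\ge0}$ be a real sequence with small norm

$$\|v\|=\sum_{n\ge0}R^{2n}|v_n| .$$

Set $\alpha_a=\alpha+v_n$ for $a=A_{n,m}$ with $n\ge0$, and $\alpha_a=\alpha$ at all other sites.

Column $0$ now contains only $A$-sites. Let $e_0$ be the vector $\varphi$ in column $0$, and let $e_1$ be the vector $e_B$ in column $1$. Define

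$$M^0=(T_-\oplus\Pi^\perp\oplus T_+)+s\,(e_0e_1^T+e_1e_0^T),\qquad G=T_-^{-1}\oplus\Pi^\perp\oplus T_+^{-1},$$

omitting the first summands in case (c). The fibre of $M$ is

$$M(\omega)=M^0+N,\qquad N=\mathcal E+\sum_{n\ge0}v_n\Pi_h^{(n)}.$$

Here $\Pi_h^{(n)}$ is $\Pi_h$ acting on the $A$-component of column $n$, and $\mathcal E$ is independent of $v$.

The entry $\mathcal E(n,n')$ vanishes when $nn'>0$. In all other cases $|n|+|n'|=|n-n'|$. So (2), (3) and $\alpha=O(\varepsilon)$ give

$$|||N|||:=\sum_{n,n'}R^{|n|+|n'|}\|N(n,n')\|_*\le C(\varepsilon+\|v\|).\tag{9}$$

Likewise $|||N(v)-N(v')|||\le C\|v-v'\|$.

**Reduction to a scalar equation.** Put

$$\psi=e_0-sGe_1,\qquad \psi^\sharp=e_0^T-s\,e_1^TG,\qquad F_0=-s^2e_1^TGe_1 .$$

For $|\omega|=1$, direct multiplication gives $M^0\psi=F_0e_0$ and $M^0G=1-e_0\psi^\sharp$. On this circle $\|G\|\le C$, and $\|N\|$ is small by (8) and (9). So we can define $u=(1+GN)^{-1}\psi\in\ell^2$. From $u=\psi-GNu$ we obtain

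$$e_0^Tu=1,\qquad M(\omega)u=F(\omega)e_0,\tag{10}$$

where

$$F=F_0+\sum_{j\ge0}(-1)^j\,\psi^\sharp N(GN)^j\psi .\tag{11}$$

We will choose $v$ so that $F\equiv0$.

**Estimates.** We have $\psi_n=0$ for $n<0$, and $\psi_0=\varphi$. For $n\ge1$, (6) and (7) give

$$\psi_n=-s\,a_{n-1}Ja_0^\sharp e_B=\zeta^ne_A+O_*(\varepsilon R^n),$$

and similarly $\psi_n^\sharp=\zeta^ne_A^T+O_*(\varepsilon R^n)$. Also $F_0=O_*(\varepsilon)$, because $e_B^TJe_B=0$.

Expand the $j$-th term of (11) in matrix entries. By (7) and (9), the sum of the $*$-norms of the resulting products is at most $(C|||N|||)^{j+1}$.

Each product is a scalar function holomorphic on $\mathbb A$. It has real Laurent coefficients and is invariant under $\omega\mapsto1/\omega$. It is also even: replacing $\omega$ by $-\omega$ multiplies each $(n,n')$ entry by $(-1)^{n-n'}$, and multiplies $\psi_n$ and $\psi_n^\sharp$ by $(-1)^n$.

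By (8), the series converges uniformly on $\Omega$. Hence $F$ is an even function of $s$, holomorphic inside $\Gamma$ and continuous up to $\Gamma$. Its expansion in $\zeta$ has real coefficients and only even powers.

The term $j=0$ equals

$$\psi^\sharp\mathcal E\psi+\sum_{n\ge0}v_n\big(\zeta^{2n}+O_*(\varepsilon R^{2n})\big),$$

with error terms independent of $v$. The terms with $j\geq1$ are at least quadratic in $N$. Consequently

$$F=\sum_{n\ge0}v_n\zeta^{2n}+\Phi(v),$$

where

$$\|\Phi(0)\|_*\le C\varepsilon,\qquad \|\Phi(v)-\Phi(v')\|_*\le C(\varepsilon+\|v\|+\|v'\|)\,\|v-v'\| .$$

The system

$$v_n=-\big(\text{coefficient of }\zeta^{2n}\text{ in }\Phi(v)\big),\qquad n\ge0,$$

is therefore a fixed point problem for a contraction of a ball $\|v\|\le C_1\varepsilon$ of real sequences. Fix its solution. Then the expansion of $F(S(\zeta))$ on $|\zeta|=R$ contains only negative powers.

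**The function $F$ vanishes identically.** This expansion extends $F\circ S$ holomorphically to $|\zeta|>R$, with a zero at infinity. The function $F\circ S$ is also holomorphic on $\frac34R<|\zeta|<R$, since $S$ maps this annulus inside $\Gamma$. The two pieces agree continuously on $|\zeta|=R$. By Morera's theorem they form one holomorphic function on $\frac34R<|\zeta|\le\infty$.

Suppose $F\not\equiv0$. Choose $r\in(\frac34R,R)$ such that $F\circ S$ has no zero on $|\zeta|=r$, and let $\nu$ be its winding number on that circle. The argument principle inside the Jordan curve $S(\{|\zeta|=r\})$ gives $\nu\ge0$. The argument principle outside the circle gives $\nu\le-1$, because of the zero at infinity. This contradiction proves $F\equiv0$.

### 2.5. Conclusion

By (10), $M(\omega)$ has a nonzero kernel for every $|\omega|=1$. For $u\perp e_0$,

$$\|M(\omega)u\|\ge\|(T_-\oplus\Pi^\perp\oplus T_+)u\|-\|Nu\|\ge c\|u\|,$$

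with $c>0$ independent of $\omega$. So the spectral subspace of $M(\omega)$ for $(-c,c)$ has dimension at most one, and it equals the kernel. Thus $0$ is an isolated eigenvalue of $M$ of infinite multiplicity. By Lemma 1, the same holds for the eigenvalue $-1$ of $H$.

Finally, let $L=16\ell$, replace each potential $V$ by $L^2V(L\,\cdot)$, and put $E=-L^2$. The crystal becomes a $\mathbb Z^2$-periodic potential $V_0$ with $E$ in a bounded gap.

With $v=0$, configurations (b) and (c) are exactly the potentials $U$ of Theorem 1. In case (b), the translation by $3\ell$ moves the wells at $B_{0,m}$ entirely into $x>0$, where the translated potential is not used. Configuration (a) differs from $V_0$ by one row of wells.

Column $n$ now lies at $x=n/2+O(1)$, and $|v_n|\le R^{-2n}$. Hence in each case

$$|W|\le CR^{-4|x|}\le Ce^{-\gamma|x|}.\qquad∎$$

## 3. Proofs of Theorems 2 and 3

In this section $z=x+iy$. The operator $-\Delta+V_f$ is the linearized Liouville operator, known in minimal surface theory as the Jacobi operator [MR]. Its local solutions, given by (12) below, are classical. Taimanov and Tsarev [TT] used related formulas to construct decaying potentials with finite-dimensional kernels. Here we combine (12) with an index calculation.

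Put $x_n=n$ for $n\ge0$ and $x_n=2n$ for $n<0$. Let $I$ be $\mathbb N_0$ or $\mathbb Z$. Call a meromorphic function $f$ *admissible* if $f(z+i)=-f(z)$ and:

1. its poles are simple and are distinct, uniformly separated points $p_n+im$ ($n\in I$, $m\in\mathbb Z$), with $\sup|p_n-x_n|<\infty$;
2. its residues $\varrho_n$ at $p_n$ are bounded and bounded away from zero;
3. for every $\delta>0$, it is bounded outside the $\delta$-discs about its poles.

By the maximum principle, $f-\varrho_n/(z-p_n)$ is bounded near $p_n$, uniformly in $n$. Fix $\delta$ so small that the $2\delta$-discs about the poles are disjoint and $|f|\ge1$ on them. Cauchy's estimates for $f$ and $1/f$ show that $V_f$ is bounded.

Define a bounded sequence $\beta_n$ by requiring the coefficient of $z-p_n$ in the Laurent series of $f$ at $p_n$ to be $2\pi\beta_n\varrho_n$.

For $0<k\le\pi$, let

$$\phi_k(z)=\frac{2\pi e^{kz}}{e^{2\pi z}-1}=\frac1z+(k-\pi)+2\pi c(k)z+O(z^2),\qquad c(k)=\frac\pi6-\frac k2+\frac{k^2}{4\pi}.$$

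Then $\phi_k(z+i)=e^{ik}\phi_k(z)$ and $\phi_\pi=\pi/\sinh\pi z$. Away from the poles, $\phi_k$ and $\phi_k'$ are $O(e^{-k|x|})$. Define a bounded operator on $\ell^2(I)$ by

$$(L_kr)_n=\big(c(k)-\beta_n\big)r_n+\frac1{2\pi}\sum_{m\ne n}\phi_k'(p_n-p_m)\,r_m .$$

**Lemma 5.** *Let $f$ be admissible and $0<k<\pi$. If $\ker L_k\ne0$, then $0$ is an eigenvalue of the fibre $H(k)$ of $-\Delta+V_f$.*

*Proof.* Take $0\ne r\in\ker L_k$ and put $g(z)=\sum_nr_n\phi_k(z-p_n)$. Multiplying Laurent series gives

$$\operatorname*{Res}_{p_n}f'g=-2\pi\varrho_n(L_kr)_n=0 .$$

Since $(f'g)(z+i)=-e^{ik}(f'g)(z)$, all residues of $f'g$ vanish. Hence

$$h(z)=-\frac1{1+e^{ik}}\int_z^{z+i}f'g$$

is a well-defined meromorphic function, with $h'=f'g$ and $h(z+i)=-e^{ik}h(z)$. Put

$$u=g-\frac{2\bar fh}{1+|f|^2}.\tag{12}$$

Then $u(z+i)=e^{ik}u(z)$. Away from the poles,

$$\partial_{\bar z}u=-\frac{2h\overline{f'}}{(1+|f|^2)^2},\qquad \partial_z\partial_{\bar z}u=-\frac{2|f'|^2}{(1+|f|^2)^2}\,u .$$

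The second formula says $\Delta u=V_fu$. The first shows $u\not\equiv0$, because $g\not\equiv0$ forces $h\not\equiv0$.

At a pole of $f$, the function $h$ has a pole of order at most two. So $\tilde f=1/f$ and $\tilde h=-h/f^2$ are holomorphic on the surrounding $\delta$-disc. So is $\tilde g=g-2h/f$: it equals $\tilde h'/\tilde f'$ near the centre, where $\tilde f'\neq0$. Substituting $(\tilde f,\tilde g,\tilde h)$ for $(f,g,h)$ leaves (12) unchanged. Thus $u$ is a smooth solution on the whole plane.

It remains to show that $u$ is square integrable on the strip. Put

$$\mu(x)=\sum_n|r_n|e^{-k|x-x_n|}.$$

Then $\mu\in L^2(\mathbb R)$ and $\mu(x')\le e^{k|x-x'|}\mu(x)$.

Outside the $\delta$-discs we have $|g|\le C\mu(x)$ and $|f'|\le C$. In that region $z$ can be joined to $z+i$ by a path of bounded length, so $|h|\le C\mu(x)$ too. On the discs, the maximum principle gives the same bound for $\tilde g$ and $\tilde h$. Hence $|u|\le C\mu(x)$ everywhere.

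Thus $u$ and $\Delta u=V_fu$ are square integrable on the strip, and $u\in\ker H(k)$. ∎

For $a=1,2$, define the elliptic function

$$f_a(z)=\sum_{n\in\mathbb Z}\frac{(-1)^n}{\sinh\pi(z-an)} .$$

It changes sign under $z\mapsto z+a$ and under $z\mapsto z+i$. So $V_{f_a}$ is doubly periodic, and the quantity $\beta_n$ has the same value $\beta^{(a)}$ at all its poles.

**Lemma 6.** *Let $f$ be admissible, with $p_{n+1}-p_n\to1$ and $\beta_n\to\beta^{(1)}$ as $n\to+\infty$. If $I=\mathbb Z$, assume also that $p_{n+1}-p_n\to2$ and $\beta_n\to\beta^{(2)}$ as $n\to-\infty$. Then $L_k$ is Fredholm of index $1$ for all small $k>0$. Consequently $-\Delta+V_f$ has an infinite-dimensional kernel in $L^2(\mathbb R^2)$.*

*Proof.* The entries of $L_k$ are $O(e^{-k|n-m|})$, and they converge along each diagonal at each infinite end of $I$. Up to a compact operator, $L_k$ is therefore a Toeplitz operator on $\ell^2(\mathbb N_0)$, plus a second one on the negative integers if $I=\mathbb Z$.

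Let the variable $w$, with $|w|=1$, stand for the shift $(r_n)\mapsto(r_{n+1})$. The symbols are $\sigma_a(k,w)-\beta^{(a)}$, with $a=1$ on the right and $a=2$ on the left, where

$$\sigma_a(k,w)=c(k)+\frac1{2\pi}\sum_{j\ne0}\phi_k'(-aj)w^j .$$

Expanding $\phi_k$ in geometric series gives

$$\sigma_a(k,w)=c(k)-\frac{kw}{e^{ak}-w}-\sum_{l\ge1}\left[\frac{(2\pi l+k)w}{e^{a(2\pi l+k)}-w}+\frac{(2\pi l-k)w^{-1}}{e^{a(2\pi l-k)}-w^{-1}}\right].\tag{13}$$

Since $\pi f_a=\sum_n(-1)^n\phi_\pi(z-an)$, we have

$$\beta^{(a)}=\sigma_a(\pi,-1)=-\frac\pi{12}+2\sum_{j\ge1\text{ odd}}\frac{\pi j}{e^{a\pi j}+1}.$$

Here $\pi/12=0.2617\ldots$. The term $j=1$ contributes $0.2602\ldots$ for $a=1$ and $0.0117\ldots$ for $a=2$. The remaining terms contribute less than $0.002$. Thus

$$|\beta^{(1)}|<0.01,\qquad |\beta^{(2)}+\tfrac14|<0.01 .$$

For small $k$ the sum over $l$ in (13) has modulus less than $0.03$, since $2\sum_{l\ge1}2\pi l/(e^{2\pi l}-1)<0.024$. Moreover,

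$$\frac{kw}{e^{ak}-w}=\frac{k}{2\sinh ak}\big(e^{-ak}+b_a(w)\big),\qquad b_a(w)=\frac{w-e^{-ak}}{1-e^{-ak}w}.$$

The Blaschke factor $b_a$ has modulus one and winding number one on the circle. As $k\to0$, we have $c(k)\to\pi/6$ and $k/(2\sinh ak)\to1/(2a)$. So for small $k$, uniformly in $w$,

$$\big|\sigma_1-\beta^{(1)}+\tfrac12b_1\big|<0.1,\qquad \big|\sigma_2-\beta^{(2)}-\tfrac\pi6\big|<0.3 .$$

Both symbols are therefore nonvanishing. The right one has winding number $1$, and the left one has winding number $0$.

We now use the Toeplitz index theorem [BS]. In our convention it says that a Toeplitz operator on $\ell^2(\mathbb N_0)$ with a continuous nonvanishing symbol is Fredholm, with index equal to the winding number. (The symbol $w$ is the backward shift, which has index $1$.) Hence $\operatorname{ind}L_k=1$ and $\ker L_k\ne0$. By Lemma 5, $0$ is an eigenvalue of $H(k)$ for an interval of $k$. ∎

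**Proof of Theorem 2.** The given $f$ is admissible, with $I=\mathbb N_0$ and $p_n=n$. As $x\to-\infty$, both $f$ and $f'$ are $O(e^{-\pi|x|})$, so $V_f=O(e^{-2\pi|x|})$.

For $x\ge0$, the difference $f-f_1$ is holomorphic, and it and its derivative are $O(e^{-\pi x})$. Hence $\beta_n\to\beta^{(1)}$. Comparing $1/f$ with $1/f_1$ near the poles, we also get $V_f-V_{f_1}=O(e^{-\pi x})$. Lemma 6 completes the proof. ∎

**Proof of Theorem 3.** Let

$$f_0=\sum_{n\in\mathbb Z}\frac{(-1)^n}{\sinh\pi(z-x_n)}.$$

Then $f_0-f_1$ is holomorphic and exponentially small as $x\to+\infty$. The same holds for $f_0-f_2$ as $x\to-\infty$.

Choose a compact interval $K$ of positive length such that no pole or critical point of $f_1$ or $f_2$ has real part in $\pm K+2\mathbb Z$. Let $\chi$ be smooth, equal to $0$ to the left of $K$ and to $1$ to its right. For a large integer $N$, put

$$F=f_0+\chi(x-2N)(f_1-f_0)+\chi(-x-2N)(f_2-f_0).$$

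This function equals $f_1$ far to the right and $f_2$ far to the left. It is meromorphic outside two strips. On those strips $|\partial_zF|\ge c>0$ and $\partial_{\bar z}F=O(e^{-2\pi N})$. So the Beltrami coefficient $\nu=\partial_{\bar z}F/\partial_zF$, extended by zero off the strips, is smooth, $1$-periodic in $y$, and $O(e^{-2\pi N})$.

A smooth Beltrami coefficient of supremum norm less than one on the sphere is the coefficient of a smooth orientation-preserving diffeomorphism fixing $0$ and $\infty$. This is the existence of isothermal coordinates; see [A]. We apply it in the variable $e^{2\pi z}$, where the resulting map is conformal near $0$ and $\infty$. Taking logarithms gives a diffeomorphism $\Phi$ of $\mathbb C$ with

$$\partial_{\bar z}\Phi=\nu\,\partial_z\Phi,\qquad \Phi(z+i)=\Phi(z)+i,\qquad \Phi(z)=z+c_\pm+O(e^{-2\pi|x|})\quad(x\to\pm\infty).$$

The error terms are holomorphic, so their derivatives decay too.

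The function $f=F\circ\Phi^{-1}$ is meromorphic, with poles $\Phi(x_n)+i\mathbb Z$. By the asymptotics of $\Phi$, it is admissible and satisfies the hypotheses of Lemma 6 with $I=\mathbb Z$. So $-\Delta+V_f$ has an infinite-dimensional kernel.

The derivatives of $\Phi$ and $\Phi^{-1}$ are bounded. By a change of variables in the weak equation, $u\mapsto u\circ\Phi$ maps this kernel injectively into the $L^2$-kernel of $-\operatorname{div}A\nabla+V$, where

$$A=(\det D\Phi)\,(D\Phi)^{-1}(D\Phi)^{-T},\qquad V=(\det D\Phi)\;V_f\circ\Phi .$$

We have $|A-I|\le C|\nu|$. Thus $A=I$ off the two strips, and $A\to I$ uniformly as $N\to\infty$. Where $\Phi$ is conformal, the chain rule gives $V=V_F$. Hence $V=V_{f_1}$ far to the right and $V=V_{f_2}$ far to the left. ∎
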